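\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Non-Asymptotic Concentration of Heteroskedastic Wishart-type Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a $p_1\times p_2$ matrix with independent entries $Z_{ij}\sim N(0,\sigma_{ij}^2)$. Cai, Han and Zhang proved that $\E\|ZZ^\top-\E ZZ^\top\|$ is at most
\[
(1+\epsilon)\Big\{2\sigma_C\sigma_R+\sigma_C^2+C_\epsilon\sigma_R\sigma_*\sqrt{\log(p_1\wedge p_2)}+C_\epsilon\sigma_*^2\log(p_1\wedge p_2)\Big\},
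\]
where $\sigma_C^2$, $\sigma_R^2$ and $\sigma_*^2$ are the largest column sum, row sum and entry of the variance profile. We give a short, self-contained proof, which also lowers the constants and replaces $p_1\wedge p_2$ by an effective dimension. The proof adapts the operator method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang to centered Gram matrices. Gaussian integration by parts and the Cauchy--Schwarz inequality bound the ratio of consecutive even trace moments, so that no cycles are counted and no result from random matrix theory is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random matrices whose entries are independent but have unequal variances arise throughout probability and high-dimensional statistics. The spectral norm of such a matrix is well understood in the Gaussian case. Bandeira and van Handel \cite{BvH} bounded it by comparing its moments with those of a smaller homoskedastic matrix. Lata\l a, van Handel and Youssef \cite{LvHY} determined its expectation up to universal constants, and Brailovskaya and van Handel \cite{BrvH} found the optimal form of the moment comparison.

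Covariance estimation and spectral clustering call for a bound on the centered Gram matrix instead. Let $Z$ be a $p_1\times p_2$ matrix with independent entries $Z_{ij}\sim N(0,\sigma_{ij}^2)$, and set
\begin{equation}\label{eq:param}
W=ZZ^\top-\E ZZ^\top,\qquad
\sigma_C^2=\max_j\sum_{i}\sigma_{ij}^2,\qquad
\sigma_R^2=\max_i\sum_{j}\sigma_{ij}^2,\qquad
\sigma_*^2=\max_{i,j}\sigma_{ij}^2 .
\end{equation}
Estimating $\|ZZ^\top\|$ and $\|\E ZZ^\top\|$ separately leaves a term $\sigma_R^2$, which can be far larger than $\|W\|$. Cai, Han and Zhang \cite[Theorem 2.1]{CHZ} removed this term. They showed that for all $\epsilon_1,\epsilon_2>0$,
\begin{equation}\label{eq:CHZ}
\E\|W\|\le(1+\epsilon_1)\Big\{2\sigma_C\sigma_R+(1+\epsilon_2)\sigma_C^2+C_1\sigma_R\sigma_*\sqrt{\log(p_1\wedge p_2)}+C_2\sigma_*^2\log(p_1\wedge p_2)\Big\},
\end{equation}
where
\[
C_1=10(1+\epsilon_1)\sqrt{\lceil1/\log(1+\epsilon_1)\rceil},\qquad
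C_2=(1+\epsilon_1)\lceil1/\log(1+\epsilon_1)\rceil\Big(\frac{25}{\epsilon_2}+24\Big).
\]
Their proof expands the trace moments of $W$ over cycles in a bipartite graph, sorts the cycles by shape, and bounds the total weight of each shape. After determining the signs of the mixed moments $\E G^\alpha(G^2-1)^\beta$ of a standard Gaussian $G$, they compare $W$ with a standard Wishart matrix, which they control by tail bounds for extreme singular values. Santos \cite{Santos} obtained finer variance parameters through a more detailed study of the same shapes.

An alternative to counting has appeared recently. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite[Section 2]{BKNPW} let a Gaussian matrix act on vector-valued polynomials, split it into a part that raises the degree and a part that lowers it, and bound these parts in low degree by means of their commutation relation. This gives a strengthened noncommutative Khintchine inequality for matrices that are linear in the Gaussian variables. Related operator arguments were used by Basu, Kothari and Midha \cite{BKM} for the SYK model, and by Heidary \cite{Heidary} for the Gram matrix of a sparse subspace embedding.

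In this paper we use this splitting to give a short proof of \eqref{eq:CHZ}. The splitting and the restriction to low degree are due to the works just cited, of which \cite{BKNPW} is the closest. We add two observations. First, on polynomials of degree at most $k$, the Gram form of the raising part of $Z^\top$ agrees with $\E ZZ^\top$ up to an error of $k\sigma_*^2$ in either direction. The centering therefore cancels, and both ends of the spectrum of $W$ are controlled at once, with the sharp leading term $2\sigma_C\sigma_R+\sigma_C^2$. Second, the resulting moment recursion can be started at the second moment. This produces $p_1\wedge p_2$, and in fact a smaller quantity, in place of the dimension $p_1$ of $W$.

Section \ref{sec:main} states the theorem and derives it from two lemmas. Section \ref{sec:ext} records consequences for tail probabilities and for matrices with homoskedastic rows. The lemmas are proved in Section \ref{sec:proofs}. Only Gaussian entries are considered.

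\section{Main Results}\label{sec:main}

We write $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$, and $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. The symbols $\|\cdot\|$, $\tr$ and $e_i$ denote the spectral norm, the unnormalized trace and the $i$th coordinate vector. The indices $i,l$ run over rows and $j,m$ over columns. We keep the notation \eqref{eq:param} and exclude the trivial case $\sigma_*=0$.

\subsection{Concentration of the heteroskedastic Wishart matrix}

Define the effective dimension of the variance profile by
\[
r=\frac{\sum_{i,j}\sigma_{ij}^2}{\sigma_C^2\vee\sigma_R^2}.
\]
The numerator lies between $\sigma_C^2\vee\sigma_R^2$ and $(p_1\sigma_R^2)\wedge(p_2\sigma_C^2)$, so $1\le r\le p_1\wedge p_2$. Ratios of this kind are familiar from matrix Bernstein inequalities; see \cite{Minsker}.

\begin{theorem}[Gaussian Wishart-type concentration]\label{th:main}
Let $Z\in\R^{p_1\times p_2}$ have independent entries $Z_{ij}\sim N(0,\sigma_{ij}^2)$. Let $\epsilon_1,\epsilon_2>0$ and $K=1/\log(1+\epsilon_1)$. Then
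\begin{equation}\label{eq:main}
\E\|W\|\le(1+\epsilon_1)\Big\{2\sigma_C\sigma_R+(1+\epsilon_2)\sigma_C^2+\sqrt{8K}\,\sigma_R\sigma_*\sqrt{\log r}+K\Big(\frac{2}{\epsilon_2}+8\Big)\sigma_*^2\log r\Big\}.
\end{equation}
In particular, \eqref{eq:CHZ} holds for all $p_1,p_2\ge1$, with the constants $C_1,C_2$ stated there.
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}

For real $k\ge0$, define the increasing function
\[
M(k)=2\sigma_C\sigma_R+\sigma_C^2+2\sqrt{k}\,\sigma_*(\sigma_C+\sigma_R)+4k\sigma_*^2 .
\]
We need two lemmas, both proved in Section \ref{sec:proofs}. The first compares consecutive even moments of $W$.

\begin{lemma}[Moment recursion]\label{lm:rec}
For every integer $q\ge1$,
\[
\E\tr W^{2q}\le M(2q)^2\;\E\tr W^{2q-2}.
\]
\end{lemma}

\begin{remark}[Idea of the proof]
Multiplication by $Z^\top$ is a sum $A+B$, where $A$ raises the degree of a polynomial in the underlying Gaussian variables and $B$ lowers it. Hence
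\[
W=(A^*A-\E ZZ^\top)+(A^*B+B^*A)+B^*B .
\]
In low degree the first term is small, while $A$ and $B$ have norms at most about $\sigma_R$ and $\sigma_C$. The last two terms thus account for $2\sigma_C\sigma_R$ and $\sigma_C^2$.
\end{remark}

The second lemma supplies the initial value.

\begin{lemma}[Second moment]\label{lm:two}
$\E\tr W^2\le r\,M(0)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
The two lemmas and the monotonicity of $M$ give
\begin{equation}\label{eq:mom}
\E\|W\|^{2q}\le\E\tr W^{2q}\le r\,M(2q)^{2q}\qquad(q=1,2,\dots).
\end{equation}
Put $t=K\log r$, so that $r=(1+\epsilon_1)^t$. If $t\le2$, Lemma \ref{lm:two} gives $\E\|W\|\le\sqrt r\,M(0)\le(1+\epsilon_1)M(0)$. If $t>2$, take $q=\lceil t/2\rceil$. Then $t\le 2q\le 2t$, and \eqref{eq:mom} gives $\E\|W\|\le r^{1/(2q)}M(2q)\le(1+\epsilon_1)M(2t)$. In both cases
\[
\E\|W\|\le(1+\epsilon_1)\Big\{2\sigma_C\sigma_R+\sigma_C^2+\sqrt{8t}\,\sigma_*(\sigma_C+\sigma_R)+8t\sigma_*^2\Big\}.
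\]
Since $\sqrt{8t}\,\sigma_*\sigma_C\le\epsilon_2\sigma_C^2+2t\sigma_*^2/\epsilon_2$, this proves \eqref{eq:main}. Finally, \eqref{eq:CHZ} follows because $r\le p_1\wedge p_2$, $\sqrt{8K}\le C_1$ and $K(2/\epsilon_2+8)\le C_2$.
\end{proof}

\section{Extensions}\label{sec:ext}

The same estimates cover two further questions studied in \cite{CHZ}.

\subsection{Moments and tail bounds}

The bound \eqref{eq:mom} yields explicit estimates of the type considered in \cite[Section 3.2]{CHZ}. The tail bound retains the sharp leading term.

\begin{corollary}
In the setting of Theorem \ref{th:main}, for all $b>0$ and $x>0$,
\begin{gather*}
\big(\E\|W\|^b\big)^{1/b}\le e\,M\big(2+(b\vee\log r)\big),\\
\mathbb P\Big\{\|W\|\ge(1+\epsilon_1)\,M\big(2+K(x^2+\log r)\big)\Big\}\le e^{-x^2}.
\end{gather*}
\end{corollary}

\begin{proof}
For the first bound, apply Jensen's inequality and \eqref{eq:mom} with $q=\lceil(b\vee\log r)/2\rceil$, noting that $r^{1/(2q)}\le e$. For the second, take $q=\lceil K(x^2+\log r)/2\rceil$. By Markov's inequality and \eqref{eq:mom}, the probability is at most $r(1+\epsilon_1)^{-2q}\le e^{-x^2}$.
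\end{proof}

\subsection{Wishart matrix with homoskedastic rows}

When the variances are constant along each row, the logarithms can be dropped. This is a special case of a theorem of Koltchinskii and Lounici \cite{KL}, and it is proved in \cite[Section 3.3]{CHZ} by an additional variance contraction argument. Here it follows directly from \eqref{eq:main}.

\begin{corollary}
If $Z_{ij}\sim N(0,\sigma_i^2)$ independently, then
\[
\E\|W\|\lesssim\sum_i\sigma_i^2+\Big(p_2\sum_i\sigma_i^2\Big)^{1/2}\max_i\sigma_i .
\]
\end{corollary}

\begin{proof}
We have $\sum_{i,j}\sigma_{ij}^2=p_2\sigma_C^2$ and $\sigma_R^2=p_2\sigma_*^2$, so $\log r\le r\le\sigma_C^2/\sigma_*^2$. With $\epsilon_1=\epsilon_2=1$, the bound \eqref{eq:main} gives $\E\|W\|\lesssim\sigma_C^2+\sigma_C\sigma_R$, which is the claim.
\end{proof}

\section{Additional Proofs}\label{sec:proofs}

Write $Z_{ij}=\sigma_{ij}g_{ij}$, where $\sigma_{ij}\ge0$ and the $g_{ij}$ are independent standard Gaussian variables. For real polynomials $f,h$ in $(g_{ij})$ with values in the same Euclidean space, let
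\[
\ip fh=\E f^\top h,\qquad \|f\|_2=\ip ff^{1/2}.
\]
Set $\partial_{ij}=\partial/\partial g_{ij}$ and $\partial_{ij}^*=g_{ij}-\partial_{ij}$. Gaussian integration by parts states that $\ip{\partial_{ij}^*f}{h}=\ip f{\partial_{ij}h}$.

We use two classical facts (see, e.g., \cite[Chapter 1]{Nualart}) and include their proofs. First, the product rule gives $\partial_{ij}\partial_{lm}^*=1_{\{(i,j)=(l,m)\}}+\partial_{lm}^*\partial_{ij}$, and therefore
\begin{equation}\label{eq:comm}
\ip{\partial_{ij}^*f}{\partial_{lm}^*h}=1_{\{(i,j)=(l,m)\}}\ip fh+\ip{\partial_{lm}f}{\partial_{ij}h}.
\end{equation}
Second,
\begin{equation}\label{eq:deg}
\sum_{i,j}\|\partial_{ij}f\|_2^2\le k\|f\|_2^2\qquad\text{if }\deg f\le k .
\end{equation}
Indeed, it suffices to treat scalar $f$. The left side is $\ip f{Nf}$ for the self-adjoint operator $N=\sum_{i,j}\partial_{ij}^*\partial_{ij}=\sum_{i,j}(g_{ij}\partial_{ij}-\partial_{ij}^2)$. This operator maps a monomial of degree $d$ to $d$ times itself plus terms of lower degree. On the polynomials of degree at most $k$ it is thus triangular, with eigenvalues in $\{0,\dots,k\}$, and \eqref{eq:deg} follows.

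\begin{proof}[Proof of Lemma \ref{lm:rec}]
Let $k=2q$, and let $f,h$ be $\R^{p_1}$-valued polynomials of degree at most $k$. Let $D=\E ZZ^\top$, the diagonal matrix with $D_{ii}=\sum_j\sigma_{ij}^2\le\sigma_R^2$. Since $g_{ij}=\partial_{ij}^*+\partial_{ij}$, we have
\[
Z^\top f=Af+Bf,\qquad\text{where}\quad
(Af)_j=\sum_i\sigma_{ij}\partial_{ij}^*f_i,\qquad
(Bf)_j=\sum_i\sigma_{ij}\partial_{ij}f_i .
\]

\emph{Step 1: the operator $A$.} By \eqref{eq:comm},
\[
\ip{Af}{Ah}-\ip f{Dh}=\sum_{i,l,j}\sigma_{ij}\sigma_{lj}\ip{\partial_{lj}f_i}{\partial_{ij}h_l}.
\]
Bounding $\sigma_{ij}\sigma_{lj}$ by $\sigma_*^2$ and using Cauchy--Schwarz and then \eqref{eq:deg}, we get
\begin{equation}\label{eq:key}
\begin{split}
\big|\ip{Af}{Ah}-\ip f{Dh}\big|
&\le\sigma_*^2\Big(\sum_{i,l,j}\|\partial_{lj}f_i\|_2^2\Big)^{1/2}\Big(\sum_{i,l,j}\|\partial_{ij}h_l\|_2^2\Big)^{1/2}\\
&\le k\sigma_*^2\,\|f\|_2\|h\|_2 .
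\end{split}
\end{equation}
In particular, $\|Af\|_2\le a\|f\|_2$ with $a=(\sigma_R^2+k\sigma_*^2)^{1/2}$.

\emph{Step 2: the operator $B$.} The adjoint of $B$ is given by $(B^*u)_i=\sum_j\sigma_{ij}\partial_{ij}^*u_j$. This is the operator $A$ with rows and columns interchanged. Step 1 therefore gives $\|B^*u\|_2\le b\|u\|_2$ whenever $\deg u\le k$, with $b=(\sigma_C^2+k\sigma_*^2)^{1/2}$. As $\deg Bf\le k$,
\[
\|Bf\|_2^2=\ip f{B^*Bf}\le b\,\|f\|_2\|Bf\|_2,\qquad\text{so}\qquad\|Bf\|_2\le b\|f\|_2 .
\]

\emph{Step 3: the recursion.} Expanding $\ip{Z^\top f}{Z^\top h}$ and applying \eqref{eq:key} and the bounds on $A$ and $B$,
\begin{align*}
\ip f{Wh}&=\big[\ip{Af}{Ah}-\ip f{Dh}\big]+\ip{Af}{Bh}+\ip{Bf}{Ah}+\ip{Bf}{Bh}\\
&\le(k\sigma_*^2+2ab+b^2)\,\|f\|_2\|h\|_2\;\le\;M(k)\,\|f\|_2\|h\|_2 .
\end{align*}
The last inequality uses $ab\le(\sigma_R+\sqrt k\,\sigma_*)(\sigma_C+\sqrt k\,\sigma_*)$. The entries of $W$ have degree at most two, so we may take $h=W^{q-1}e_i$ and $f=Wh=W^qe_i$. This gives
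\[
\|W^qe_i\|_2\le M(2q)\,\|W^{q-1}e_i\|_2 .
\]
Squaring and summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:two}]
The entry $W_{il}=\sum_j\sigma_{ij}\sigma_{lj}(g_{ij}g_{lj}-1_{\{i=l\}})$ is a sum of independent centered terms, so $\E W_{il}^2=(1+1_{\{i=l\}})\sum_j\sigma_{ij}^2\sigma_{lj}^2$. Hence
\[
\E\tr W^2=\sum_{i,j}\sigma_{ij}^2\Big(\sigma_{ij}^2+\sum_l\sigma_{lj}^2\Big)\le r\,(\sigma_C^2\vee\sigma_R^2)(\sigma_*^2+\sigma_C^2).
\]
Because $\sigma_*\le\sigma_C\wedge\sigma_R$, the right side is at most $r(2\sigma_C^2\sigma_R^2+\sigma_C^4)\le r\,M(0)^2$.
\end{proof}

\end{document}
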